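# On the solvability of the RISM equations with Kovalenko–Hirata closure

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reference interaction site model (RISM) is a nonlinear system of convolution equations for the pair correlations of a molecular or ionic liquid. For atomic liquids it reduces to the Ornstein–Zernike equation. We prove that, with the Kovalenko–Hirata closure, it has exactly one solution at every density, composition and temperature. This holds for all neutral mixtures with Lennard-Jones type and Coulomb interactions in dimension $d\ge3$. The total correlation function must be allowed to approach a non-zero constant at infinity, and we show that this cannot be avoided. For hard spheres, a solution exists if and only if the density lies below the Cohn–Elkies linear programming bound. In dimensions 8 and 24, the solution converges at this threshold to the pair correlation of the $E_8$ and the Leech lattice. The proofs rest on a convex functional dual to a constrained entropy maximization.

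## 1 Introduction

Integral equations are a standard tool for predicting the structure of a liquid from its interaction potentials [HM13]. For molecular liquids and electrolytes, the basic system is the reference interaction site model of Chandler and Andersen [CA72], extended to charged sites in [HR81].

Consider $n$ types of interaction sites in $\mathbb R^d$, $d\ge3$, with densities $\rho_i>0$ and radial pair potentials $u_{ij}$, at inverse temperature $\beta>0$. The unknowns are the total correlation functions $h_{ij}=g_{ij}-1$ and the direct correlation functions $c_{ij}$. We write $\hat f(k)=\int e^{-2\pi ik\cdot x}f(x)\,dx$. For a matrix $a=(a_{ij})$, boldface denotes the weighted matrix $\mathbf a=(\sqrt{\rho_i\rho_j}\,a_{ij})$. The RISM equation is
$$\hat{\mathbf h}=\omega\,\hat{\mathbf c}\,(\omega+\hat{\mathbf h}),\tag{1.1}$$
where the given matrix $\omega(k)$ describes the shapes of the molecules. For $n=1$ and $\omega\equiv1$, this is the Ornstein–Zernike equation $h=c+\rho\,c*h$. The system is completed by a closure
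$$g_{ij}=E(h_{ij}-c_{ij}-\beta u_{ij}).\tag{1.2}$$

The classical choice $E(t)=e^t$ is the hypernetted chain (HNC) closure. Computations show that it has several solutions in some parts of the phase diagram and none in others [Bel93, BPB07]. Kovalenko and Hirata [KH99] proposed instead
$$E(t)=e^t\quad(t\le0),\qquad E(t)=1+t\quad(t\ge0).\tag{1.3}$$
They found numerically that solutions then persist from the gas to the dense liquid [KH01], and (1.3) is now widely used in solvation software [L+10]. To our knowledge, neither existence nor uniqueness has been proved for (1.1)–(1.3) outside the perturbative regime. The general solvability theory of closed Ornstein–Zernike equations is described as incomplete in the recent account [Wu26].

We settle both questions for the Kovalenko–Hirata closure. There is never more than one solution (Theorem 3.1). For potentials without a hard core, a solution exists for all values of the parameters (Theorem 3.2). For spheres with a hard core, we find the exact range of densities in which a solution exists (Theorem 3.4). It ends at the linear programming bound for sphere packings of Cohn and Elkies [CE03]. In dimensions 8 and 24, the equation recovers the optimal lattices at that density (Theorem 3.5).

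Earlier results beyond low density are mainly of two kinds. The first are explicit solutions for special potentials and other closures, such as the Percus–Yevick solution for hard spheres [Wer63]. The second are based on variational principles for closures [MH60, CA72, OM76]. Closest to the present work are Pastore [Pas88] and Fantoni and Pastore [FP03], who deduce uniqueness from strict convexity of such functionals, for the mean spherical approximation and for modified HNC closures. Convexity alone does not show that a minimizer exists, or that it solves the equations. These are the two main points below.

For a single uncharged species, our functional is
$$\mathcal K(c)=\int\big({-\rho\hat c}-\log(1-\rho\hat c)\big)\,dk+\rho^2\int\big(c+\Gamma(c+\beta u)\big)\,dx,$$
with a convex function $\Gamma$ determined by the closure. It is the Legendre dual of an approximate pair entropy, maximized under the constraints $g\ge0$ and $1+\rho\hat h\ge0$, with $\beta$ as the multiplier for the energy. Both integrands grow only linearly, and for molecules the first one degenerates at $k=0$. We obtain coercivity by combining the constraint on $\hat c(0)$, the bound $c\ge-\beta u$, and an estimate of $c$ on small balls.

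The multiplier for the constraint $\rho\hat c\le1$ may have a singular part. This is familiar from the spherical model [BK52] and from maximum entropy spectral estimation [LM82, BL93]. Here the singular part can only be a point mass at $k=0$, which adds a constant to $h$.

Section 2 contains the hypotheses and the notion of solution, and Section 3 the results. Uniqueness and the existence theorem for soft potentials are proved in Section 4. Section 5 treats simple fluids and hard cores. The auxiliary lemmas are proved in Section 6.

## 2 Setting and auxiliary results

**Hypotheses.** Matrices are ordered as quadratic forms, and $|\cdot|$ is the operator norm. Put $e=(\sqrt{\rho_i})_i\in\mathbb R^n$, and let $G$ be the Coulomb kernel, normalized by $\hat G(k)=|k|^{-2}$. We always assume the following.

**(H1)** $\omega\in C^2(\mathbb R^d;\mathbb R^{n\times n}_{\rm sym})$ is radial, $\omega(k)>0$ for $k\ne0$, $\omega(k)\to I$ as $|k|\to\infty$, and $e\in\operatorname{ran}\omega(0)$.

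**(H2)** $u_{ij}=q_iq_jG+u^0_{ij}$, where $\sum_i\rho_iq_i=0$. The functions $u^0_{ij}=u^0_{ji}:\mathbb R^d\to(-\infty,\infty]$ are radial, measurable and bounded below. There are $s>d$ and $a,C,R_0>0$ such that
$$u^0_{ij}(x)\ge a|x|^{-s}\ \text{ near }x=0,\qquad |u^0_{ij}(x)|\le C|x|^{-s}\ \text{ for }|x|\ge R_0 .$$

**(H3)** $E(t)=(\mathrm{id}+\partial\phi)^{-1}(1+t)$ and $E(-\infty)=0$. Here $\phi:[0,\infty)\to[0,\infty)$ is continuous and convex, vanishes on $[1,\infty)$, and is extended by $+\infty$ to $(-\infty,0)$.

We call the potentials *soft* if every $u^0_{ij}$ is bounded on $\{|x|\ge r\}$ for each $r>0$.

The closure (1.3) corresponds to $\phi(g)=g\log g-g+1-\frac12(g-1)^2$ on $[0,1]$. The choice $\phi=0$ gives $E(t)=(1+t)_+$, a form of the soft mean spherical approximation, cf. [RA79]. In all cases $E$ is non-decreasing and 1-Lipschitz, with $E(0)=1$.

**Splitting of the Coulomb interaction.** As is usual [Ng74], we separate the long-range part of $c$. Let $v=G*e^{-\pi|x|^2}$ and $z=(\sqrt{\beta\rho_i}\,q_i)_i$, and set
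$$V_{ij}=\beta(u_{ij}-q_iq_jv),\qquad b_{ij}=c_{ij}+\beta q_iq_jv,\qquad \Omega=(\omega^{-1}+\hat v\,zz^{\mathsf T})^{-1}.$$
The difference $G-v$ is $O(|x|^{2-d})$ at the origin and decays rapidly, by Newton's theorem. Hence $V_{ij}$ has all the properties required of $u^0_{ij}$ in (H2), and it is soft if $u^0_{ij}$ is. For $k\neq0$, equation (1.1) is equivalent to
$$\omega+\hat{\mathbf h}=\Omega+\Omega\,\hat{\mathbf b}\,(\omega+\hat{\mathbf h}).\tag{2.1}$$
The closure (1.2) is equivalent to
$$-(b_{ij}+V_{ij})\in\partial\phi(g_{ij})\ \text{ where }V_{ij}<\infty,\qquad g_{ij}=0\ \text{ where }V_{ij}=\infty .\tag{2.2}$$

**Lemma 2.1 (The matrix $\Omega$).** *$\Omega$ extends continuously to $k=0$, we have $e\in\operatorname{ran}\Omega(0)$, and $|\Omega(k)-\omega(k)|\le Ce^{-\pi|k|^2}$.*

The next lemma is a variant of the stability criterion of Fisher and Ruelle [FR66].

**Lemma 2.2 (Positive definite minorants).** *Let $d<t<s$. There are radial, continuous, integrable functions $p_0$ and $p$ with non-negative Fourier transforms such that $p_0(x)\le-|x|^{-t}$ for $|x|\ge1$, and $p\le V_{ij}$ for all $i,j$.*

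**Solutions.** Let $X$ be the Banach space of radial functions in $(L^1\cap L^2)(\mathbb R^d;\mathbb R^{n\times n}_{\rm sym})$. We use the notation
$$\langle h,b\rangle=\sum_{i,j}\rho_i\rho_j\int h_{ij}b_{ij}\,dx,\qquad \|b\|_{L^1(U)}=\sum_{i,j}\rho_i\rho_j\int_U|b_{ij}|\,dx .$$
This pairing identifies $X^*$ with the radial, symmetric matrix functions in $L^2+L^\infty$.

**Definition 2.3 (Solution).** A pair $(h,c)$ of radial, symmetric matrix functions is a *solution* if the following hold.

1. $b\in X$, and $h=m+h^\circ$ with a constant matrix $m\ge0$ and $\hat h^\circ\in L^1+L^2$.
2. The closure (2.2) holds almost everywhere.
3. Equation (2.1) holds as an identity of measures. In terms of the *structure factor* $S=\omega+\hat{\mathbf h}^\circ$, this means
$$S=\Omega+\Omega\hat{\mathbf b}S\ \text{ a.e.},\qquad \mathbf m=\Omega(0)\hat{\mathbf b}(0)\,\mathbf m .\tag{2.3}$$

The solution is *decaying* if $m=0$.

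Since $h^\circ\in C_0+L^2$, the matrix $m$ is the value of $h$ at infinity. A radial solution of (1.1)–(1.2) in the usual sense, with $b\in L^1\cap L^2$ and $h\in L^2$, is a decaying solution. For $h$ as above and any $b'\in X$, Parseval's formula gives
$$\langle h,b'\rangle=\operatorname{tr}\big(\mathbf m\,\hat{\mathbf b}'(0)\big)+\int\operatorname{tr}\big((S-\omega)\hat{\mathbf b}'\big)\,dk .\tag{2.4}$$

We do not assume that $S$ is positive, because this is automatic. For $b\in X$, define
$$A_b=\Omega^{1/2}\,\hat{\mathbf b}\,\Omega^{1/2}\in C_0\cap L^2 .$$

**Lemma 2.4 (No singularities at non-zero wave numbers).** *Let $b\in X$. Suppose that $I-A_b$ is invertible a.e., and that its inverse is locally integrable on $\mathbb R^d\setminus\{0\}$. Then $A_b(k)<I$ for all $k\ne0$.*

For a solution, (2.3) gives $(I-A_b)^{-1}=\Omega^{-1/2}S\,\Omega^{-1/2}$, so the lemma applies. Thus every solution satisfies
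$$S=\Omega^{1/2}(I-A_b)^{-1}\Omega^{1/2}>0\ \text{ for }k\ne0,\qquad A_b(0)\le I.\tag{2.5}$$

## 3 Main results

### 3.1 Molecular and ionic mixtures

**Theorem 3.1 (Uniqueness).** *Under (H1)–(H3), there is at most one solution.*

**Theorem 3.2 (Existence for soft potentials).** *Assume (H1)–(H3), and let the potentials be soft. Then a solution exists, with no restriction on the size of the densities, the charges or $\beta$.*

By (2.3), the solution is decaying unless $I-\Omega(0)\hat{\mathbf b}(0)$ is singular, which is the usual spinodal condition. The next result describes the role of $m$ for *simple fluids*, by which we mean $n=1$, $\omega\equiv1$ and $q_1=0$.

**Proposition 3.3 (The value at infinity).** *Consider a simple fluid.*

1. *For fixed $u$ and $\beta$ and all small $\rho$, there is a decaying solution.*
2. *If $\phi=0$ and $u\ge0$, then every solution is decaying.*
3. *For the closure (1.3) and any $\beta>0$, there are a soft potential and a density for which no decaying solution exists.*

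So Theorem 3.2 would be false in the class of decaying solutions. We do not determine the region $\{m\ne0\}$ for a given potential.

### 3.2 Hard cores

Now consider a simple fluid with a hard core of diameter $\ell>0$:
$$u(x)=\infty\ \text{ for }|x|<\ell,\qquad |u(x)|\le C|x|^{-s}\ \text{ for }|x|\ge\ell.\tag{3.1}$$
Call $f$ *admissible for $\ell$* if it is radial, continuous and integrable, $\hat f\ge0$, and $f(x)\le0$ for $|x|\ge\ell$. Then $\hat f\in L^1$ and $f(0)=\int\hat f$. The Cohn–Elkies bound for the number density of a packing is
$$\rho_{\rm LP}(\ell)=\inf\big\{f(0)/\hat f(0)\ :\ f\text{ admissible for }\ell,\ \hat f(0)>0\big\}=\ell^{-d}\rho_{\rm LP}(1).$$
Smooth, compactly supported functions give the same infimum. To see this, multiply $f$ by a non-negative, positive definite cutoff, mollify with a kernel of the same kind, and rescale.

**Theorem 3.4 (Sharp density threshold).** *Assume (H3) and (3.1). For every $\beta>0$, a solution exists if and only if $\rho<\rho_{\rm LP}(\ell)$.*

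The inequality $\rho\le\rho_{\rm LP}$ is the known weak duality between the Cohn–Elkies program and positivity conditions on pair correlations [TS06]. The main assertion is that nothing else obstructs the nonlinear equation.

Let $\Lambda$ be the $E_8$ lattice if $d=8$ and the Leech lattice if $d=24$, both of covolume one. Their minimal distances are $\ell=\sqrt2$ and $\ell=2$. In both cases $\rho_{\rm LP}(\ell)=1$ by [CE03, Via17, CKMRV17], so the equation is solvable exactly up to close packing.

**Theorem 3.5 (Convergence to the lattice).** *Let $(d,\ell)=(8,\sqrt2)$ or $(24,2)$, and assume (H3) and (3.1). Let $g_\rho$ belong to the solution at density $\rho<1$. Then, for every radial $F\in C_c(\mathbb R^d)$,*
$$\lim_{\rho\uparrow1}\ \rho\int F\,g_\rho\,dx=\sum_{x\in\Lambda\setminus\{0\}}F(x).$$

### 3.3 Rigid molecules

**Example 3.6.** Divide the sites into molecular species, with equal densities within each species. Let the sites of a molecule occupy distinct positions $a_i$. Then $\omega_{ij}(k)$ is the average of $e^{2\pi i\theta\cdot(a_i-a_j)}$ over $|\theta|=|k|$ if $i,j$ belong to the same species, and it is zero otherwise.

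This matrix is smooth and tends to $I$. The vector $e$ lies in the range of $\omega(0)$, since it is constant on each species.

To check positivity, let $\xi$ be supported on one species and let $k\ne0$. Then $\xi^{\mathsf T}\omega(k)\xi$ is the average of $|\sum_j\xi_je^{2\pi i\theta\cdot a_j}|^2$ over $|\theta|=|k|$. Suppose it vanishes. Choose orthonormal $y,y'$ such that the numbers $y'\cdot a_j$ are distinct. The sum vanishes for $\theta=|k|(y\cos\alpha+y'\sin\alpha)$ with real $\alpha$, hence with complex $\alpha$. As $\alpha\to-i\infty$ the exponentials have different growth rates, so $\xi=0$.

Thus (H1) holds. In $d=3$, Theorems 3.1 and 3.2 therefore cover every neutral mixture of rigid molecules and ions in which each pair of sites interacts through a Lennard-Jones and a Coulomb potential.

**Remark 3.7 (Boundedness).** In Example 3.6, the functions $h$ and $c$ are bounded. Indeed, $S-\omega-\omega\hat{\mathbf b}\omega\in L^1$ by (2.5) and Lemma 2.1. So $\gamma=h-b$ satisfies $|\gamma|\le C+C\mu*|b|$, where $\mu$ is a finite sum of surface measures of spheres and of their pairwise convolutions.

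The closure reads $b_{ij}=E(\gamma_{ij}-V_{ij})-1-\gamma_{ij}$, which gives $|b|\le C+C|\gamma|$. Iterating once, we get $|b|\le C+C\,\mu*\mu*|b|$. Since $\hat\mu=O(|k|^{-(d-1)/2})$ and $d\ge3$, we have $\mu*\mu\in L^2$. Hence $b$ and $\gamma$ are bounded.

## 4 Convex analysis of the RISM equations

### 4.1 Uniqueness

*Proof of Theorem 3.1.* Consider two solutions, with indices 1 and 2. By (2.2) and the monotonicity of $\partial\phi$, we have $\langle h_1-h_2,b_1-b_2\rangle\le0$. By (2.5), $\hat{\mathbf b}_j=\Omega^{-1}-S_j^{-1}$ for $k\neq0$. So (2.4) gives
$$\int\operatorname{tr}\big((S_1-S_2)(S_2^{-1}-S_1^{-1})\big)\,dk+\operatorname{tr}\big((\mathbf m_1-\mathbf m_2)(\hat{\mathbf b}_1(0)-\hat{\mathbf b}_2(0))\big)\le0 .\tag{4.1}$$
The integrand equals $\operatorname{tr}(T+T^{-1}-2I)$ with $T=S_2^{-1/2}S_1S_2^{-1/2}>0$. It is non-negative and vanishes only where $S_1=S_2$.

Put $\Omega_0=\Omega(0)$ and $A_j=A_{b_j}(0)\le I$. By (2.3), the range of $\mathbf m_j$ lies in that of $\Omega_0$. Hence $\mathbf m_j=\Omega_0^{1/2}N_j\Omega_0^{1/2}$ with $N_j\ge0$ and $\operatorname{ran}N_j\subset\operatorname{ran}\Omega_0$, and (2.3) becomes $A_jN_j=N_j$. The second term in (4.1) is therefore
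$$\operatorname{tr}\big((N_1-N_2)(A_1-A_2)\big)=\operatorname{tr}\big(N_1(I-A_2)\big)+\operatorname{tr}\big(N_2(I-A_1)\big)\ge0 .$$
It follows that $S_1=S_2$, $b_1=b_2=:b$ and $h_1-h_2=m_1-m_2$.

Fix $i,j$ and put $w=b_{ij}+V_{ij}$. Near the origin $V_{ij}$ is not integrable, while $b_{ij}$ is. So $\{w\ge L\}$ has positive measure for every $L>0$. On this set, (2.2) gives $0\le g_{ij}\le\phi(0)/L$ for both solutions, because $-w\in\partial\phi(g)$ implies $\phi(0)\ge\phi(g)+wg$. Letting $L\to\infty$, we obtain $m_1=m_2$. ∎

### 4.2 The dual functional

Define
$$\Gamma(w)=\sup_{g\ge0}\big({-wg}-\phi(g)\big),\qquad\Gamma(\infty)=-\phi(0).$$
This function is convex, equals $+\infty$ for $w<0$, and is continuous on $[0,\infty)$. Testing with $g=0$ and $g=1$ shows that
$$-\min\{w,\phi(0)\}\le\Gamma(w)\le0\quad\text{for }w\ge0.\tag{4.2}$$
Let $\psi(a)=-a-\log(1-a)\ge0$ for $a<1$, and $\psi(a)=\infty$ for $a\ge1$. Define $h^{\rm el}\in L^2\cap L^\infty$ by $\hat{\mathbf h}^{\rm el}=\Omega-\omega$. On $X$ we set
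$$\mathcal J(b)=\int\operatorname{tr}\psi(A_b)\,dk,\qquad \mathcal G(b)=\sum_{i,j}\rho_i\rho_j\int\big(b_{ij}+\Gamma(b_{ij}+V_{ij})\big)\,dx,$$
$$\mathcal K(b)=\mathcal J(b)+\mathcal G(b)+\langle h^{\rm el},b\rangle .$$
These functionals are convex. Since $\min\{|V_{ij}|,\phi(0)\}$ is integrable, (4.2) shows that $\mathcal G(b)$ is finite exactly when all $b_{ij}+V_{ij}\ge0$ a.e. It also shows that
$$\mathcal K(b)\ge\mathcal J(b)-C(1+\|b\|_{L^1}).\tag{4.3}$$

Let $b^0_{ij}=-p$ for all $i,j$, with $p$ from Lemma 2.2. Then $\mathcal G(b^0)$ is finite, and $\hat{\mathbf b}^0=-\hat p\,ee^{\mathsf T}\le0$. In a neighborhood of $b^0$ in $X$ we have $A_b\le\frac12I$, and $\psi(a)\le a^2$ for $a\le\frac12$. So $\mathcal J$ is bounded near $b^0$. By convexity,
$$\mathcal K(b^0)<\infty\quad\text{and}\quad\mathcal J\text{ is continuous at }b^0.\tag{4.4}$$

**Lemma 4.1 (A priori estimates).** *There is a constant $C$ such that, whenever $\mathcal K(b)<\infty$ and $0<r\le1$,*
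$$\|b\|_{L^1}\le C+2\|b\|_{L^1(|x|<r)}+2\|V\|_{L^1(|x|\ge r)},\tag{4.5}$$
$$\|b\|_{L^1(|x|<r)}\le Cr^{d/2}\big(1+\mathcal J(b)+\|b\|_{L^1}\big),\tag{4.6}$$
$$\|b\|_{L^2}^2\le C\big(1+\|b\|_{L^1}\big)\big(\mathcal J(b)+\|b\|_{L^1}\big).\tag{4.7}$$
*For a simple fluid, the term $\|b\|_{L^1}$ in (4.6) can be omitted.*

*Proof.* Since $\mathcal J(b)<\infty$ and $A_b$ is continuous, $A_b(0)\le I$. By Lemma 2.1, $e=\Omega(0)^{1/2}y$ for some $y$. Hence
$$\sum_{i,j}\rho_i\rho_j\int b_{ij}\,dx=e^{\mathsf T}\hat{\mathbf b}(0)e=y^{\mathsf T}A_b(0)y\le|y|^2 .$$
Now write $|b_{ij}|=b_{ij}+2(b_{ij})_-$ and use $b_{ij}\ge-V_{ij}$ on $\{|x|\ge r\}$. This proves (4.5).

Next, $\psi(a)\ge\frac14\min\{|a|,a^2\}$, and $\Omega$ is uniformly positive on $\{|k|\ge1\}$. Therefore
$$\int_{|k|\ge1}\min\{|\hat{\mathbf b}|,|\hat{\mathbf b}|^2\}\,dk\le C\mathcal J(b).\tag{4.8}$$
Together with $|\hat{\mathbf b}|\le C\|b\|_{L^1}$, this gives (4.7).

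Finally, split $b=b'+b''+b'''$ by restricting $\hat{\mathbf b}$ to $\{|k|<1\}$, to $\{|k|\ge1,\ |\hat{\mathbf b}|>1\}$, and to the remaining set. Then
$$\|b'\|_{L^\infty}\le C\|b\|_{L^1},\qquad\|b''\|_{L^\infty}\le C\mathcal J(b),\qquad\|b'''\|_{L^2}^2\le C\mathcal J(b).$$
Integrating over $\{|x|<r\}$ gives (4.6). For a simple fluid, (4.8) holds with the integral over all of $\mathbb R^d$, so $b'$ is not needed. ∎

**Proposition 4.2 (Existence of minimizers).** *If $\mathcal J(b)+\|b\|_{L^1}$ is bounded on each sublevel set of $\mathcal K$, then $\mathcal K$ has a minimizer in $X$.*

*Proof.* The infimum is finite by (4.3) and (4.4). By (4.7), a minimizing sequence is bounded in $X$. By Mazur's lemma and convexity, we may assume that it converges strongly in $L^2$ to some $b$. We may also assume that the functions and their Fourier transforms converge a.e.

Fatou's lemma gives $b\in X$ and the lower semicontinuity of $\mathcal J$ along the sequence. The linear term converges because $h^{\rm el}\in L^2$. By (4.2), the integrand of $\mathcal G$ is at least $b_{ij}-\phi(0)$ on $\{|x|<R_0\}$, where the sequence converges in $L^1$. On $\{|x|\ge R_0\}$ it is at least $-V_{ij}$, which is integrable there. So Fatou's lemma applies to $\mathcal G$ as well. ∎

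### 4.3 From minimizers to solutions

**Proposition 4.3 (Euler–Lagrange equations).** *If $b$ minimizes $\mathcal K$, then there is a solution $(h,c)$ with $c_{ij}=b_{ij}-\beta q_iq_jv$.*

*Proof.* Subdifferentials of two convex functions add if one function is continuous at a point where both are finite [ET76, Ch. I, Prop. 5.6]. By (4.4), there is therefore an $h\in X^*$ with
$$-h\in\partial\mathcal G(b),\qquad h-h^{\rm el}\in\partial\mathcal J(b).\tag{4.9}$$
We write $A=A_b$ and $g_{ij}=1+h_{ij}$.

*Step 1: The closure.* The first inclusion says that $b$ minimizes
$$b'\mapsto\sum_{i,j}\rho_i\rho_j\int\big(g_{ij}b'_{ij}+\Gamma(b'_{ij}+V_{ij})\big)\,dx.$$
Replace $b_{ij}=b_{ji}$ by a rational constant $t$ on an arbitrary bounded, radial, measurable subset of $\{t+V_{ij}\ge0\}$. Since $\Gamma$ is continuous on $[0,\infty)$, it follows that for a.e. $x$ the function
$$t\mapsto g_{ij}(x)\,t+\Gamma(t+V_{ij}(x))$$
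is minimal on $\mathbb R$ at $t=b_{ij}(x)$. Where $V_{ij}=\infty$, this forces $g_{ij}=0$. Elsewhere it means $-g_{ij}\in\partial\Gamma(b_{ij}+V_{ij})$, which is (2.2) by Legendre duality.

*Step 2: The structure factor.* By the second inclusion in (4.9), for $0<t<1$,
$$\frac{\mathcal J(b)-\mathcal J((1-t)b)}{t}\le\langle h-h^{\rm el},b\rangle .$$
The integrand on the left is non-negative. As $t\downarrow0$ it tends a.e. to $\operatorname{tr}(A^2(I-A)^{-1})$, which is thus integrable by Fatou's lemma. Hence
$$(I-A)^{-1}-I=A+A^2(I-A)^{-1}\in L^2+L^1 .$$
Lemma 2.4 now gives $A(k)<I$ for all $k\ne0$. Define
$$S=\Omega^{1/2}(I-A)^{-1}\Omega^{1/2},\qquad\hat{\mathbf h}^\circ=S-\omega\in L^1+L^2,\qquad m=h-h^\circ\in X^* .$$
The first equation in (2.3) holds. It remains to identify $m$.

*Step 3: A variational inequality.* We claim that
$$\langle m,b'-b\rangle\le0\quad\text{for all }b'\in X\text{ with }A_{b'}(0)<I.\tag{4.10}$$
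Put $A'=A_{b'}$ and $A_t=(1-t)A+tA'$. Choose $\kappa>0$ such that $A'<I$ on $\{|k|\le\kappa\}$. For $0<|k|\le\kappa$ and $t\le\frac12$, we have
$$0<(I-A_t)^{-1}\le2(I-A)^{-1},$$
and the right-hand side is integrable over this set by Step 2.

On $\{|k|\ge\kappa\}$, the matrix $I-A$ is uniformly positive, and so is $I-A_t$ for small $t$. There we have $|(I-A_t)^{-1}-I|\le C(|A|+|A'|)$. Consequently,
$$\partial_t\operatorname{tr}\psi(A_t)=\operatorname{tr}\big(((I-A_t)^{-1}-I)(A'-A)\big)$$
has an integrable majorant for small $t$. Dominated convergence yields
$$\lim_{t\downarrow0}\frac{\mathcal J(b+t(b'-b))-\mathcal J(b)}{t}=\int\operatorname{tr}\big((S-\Omega)(\hat{\mathbf b}'-\hat{\mathbf b})\big)\,dk=\langle h^\circ-h^{\rm el},b'-b\rangle .$$
By (4.9), the limit is at least $\langle h-h^{\rm el},b'-b\rangle$. This proves (4.10).

*Step 4: The value at infinity.* Let $\Omega_0=\Omega(0)$. The linear map $b'\mapsto A_{b'}(0)$ sends $X$ onto the space $\Sigma$ of symmetric matrices with range in $\operatorname{ran}\Omega_0$. All multiples of an element of its kernel are allowed in (4.10), so $m$ annihilates the kernel. Thus $\langle m,b'\rangle=\operatorname{tr}(NA_{b'}(0))$ for some $N\in\Sigma$. This means that $m$ is constant, with $\mathbf m=\Omega_0^{1/2}N\Omega_0^{1/2}$.

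Now (4.10) reads $\operatorname{tr}(N(Z-A(0)))\le0$ for all $Z\in\Sigma$ with $Z<I$. Taking $Z=-\lambda yy^{\mathsf T}$ with $y\in\operatorname{ran}\Omega_0$ and $\lambda\to\infty$ gives $N\ge0$, hence $m\ge0$. Letting $Z$ tend to the orthogonal projection onto $\operatorname{ran}\Omega_0$ gives $\operatorname{tr}(N(I-A(0)))\le0$. Both factors are positive semidefinite, so $A(0)N=N$. This is the second equation in (2.3). ∎

### 4.4 Coercivity for soft potentials

*Proof of Theorem 3.2.* For soft potentials, $\|V\|_{L^1(|x|\ge r)}$ is finite for every $r>0$. Insert (4.6) into (4.5). For all small $r$, the term $\|b\|_{L^1}$ on the right can be absorbed, and we get
$$\|b\|_{L^1}\le C_r+Cr^{d/2}\mathcal J(b)$$
with $C$ independent of $r$. If $r$ is small enough, (4.3) then gives $\mathcal K\ge\frac12\mathcal J-C_r'$. So $\mathcal J(b)+\|b\|_{L^1}$ is bounded on sublevel sets of $\mathcal K$, and Propositions 4.2 and 4.3 apply. ∎

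## 5 Simple fluids and the linear programming bound

In this section $b=c$, $V=\beta u$ and $h^{\rm el}=0$. For a solution, $S=(1-\rho\hat c)^{-1}>0$, and (2.4) takes the form
$$\rho\int fg\,dx=\rho(1+m)\hat f(0)+\int\hat f\,(S-1)\,dk\qquad(f\in X).\tag{5.1}$$

### 5.1 The density threshold

*Proof of Theorem 3.4.* By scaling we may take $\ell=1$. Write $\rho_{\rm LP}=\rho_{\rm LP}(1)$.

*Step 1: Necessity.* A solution satisfies $S\ge\delta:=(1+\rho\int|c|)^{-1}>0$. For admissible $f$ we have $fg\le0$, so (5.1) gives
$$f(0)\ge\rho\hat f(0)+\int\hat fS\,dk\ge\rho\hat f(0)+\delta f(0).$$
Hence $\rho\le(1-\delta)\rho_{\rm LP}<\rho_{\rm LP}$.

*Step 2: An admissible function built from $c$.* Now let $\rho<\rho_{\rm LP}$, and fix $\varepsilon\in(0,1)$ with
$$\vartheta:=(1+\varepsilon)^{d+1}\rho/\rho_{\rm LP}<1.$$
Choose a smooth radial $\eta\ge0$, supported in $\{|x|<\varepsilon\}$, with $\hat\eta\ge0$ and $\int\eta=1$. For $R>0$ put $\chi=\eta(\cdot/R)/\eta(0)$. Then $0\le\chi\le1$, and $\hat\chi$ is a probability density. Let $p_1$ be a positive multiple of the function $p_0$ from Lemma 2.2 such that
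$$p_1\le-\eta*\big(|V|\,1_{\{|x|\ge1\}}\big)\quad\text{on }\{|x|\ge1\}.$$

Take any $c\in X$ with $\mathcal K(c)<\infty$, and set
$$f=\rho^{-1}\eta-\eta*(\chi c)+p_1 .$$
Since $\rho\hat c\le1$, we have $\hat f=\hat\eta\,(\rho^{-1}-\hat\chi*\hat c)+\hat p_1\ge0$. Since $-\chi c\le|V|$ on $\{|x|\ge1\}$, we have $f\le0$ on $\{|x|\ge1+\varepsilon\}$. So $f$ is admissible for $1+\varepsilon$, and
$$-\int\chi c\,dx\le\hat f(0)\le\frac{(1+\varepsilon)^d}{\rho_{\rm LP}}f(0).$$

To bound $f(0)$, note that $-a\le(1+\varepsilon)\psi(a)+C_\varepsilon$ for all $a$. Also $0\le\hat\eta*\hat\chi\le1$ and $\int\hat\eta*\hat\chi=\eta(0)$. Therefore
$$\rho f(0)=\eta(0)+\rho p_1(0)+\int(\hat\eta*\hat\chi)(-\rho\hat c)\,dk\le(1+\varepsilon)\mathcal J(c)+C .$$
Combining the last two estimates, we obtain
$$-\rho^2\int\chi c\,dx\le\vartheta\,\mathcal J(c)+C.\tag{5.2}$$

*Step 3: Coercivity.* Put $w=c+V\ge0$. On $\{|x|\ge1\}$, inequality (4.2) gives
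$$c+\Gamma(w)\ge(w-\phi(0))_+-V\ge\chi\,(w-\phi(0))-V\ge\chi c-|V|-\chi\phi(0).$$
On $\{|x|<1\}$ we have $c+\Gamma(w)=c-\phi(0)$. Using (4.6) for simple fluids, we find
$$\mathcal G(c)\ge\rho^2\int\chi c\,dx-C\sup_{|x|<1}(1-\chi)\,\big(1+\mathcal J(c)\big)-C_R,$$
with $C$ independent of $R$. The supremum tends to zero as $R\to\infty$. For large $R$, (5.2) therefore gives $\mathcal K\ge\frac{1-\vartheta}2\mathcal J-C'$.

By (4.5) and (4.6) with $r=1$, we also have $\|c\|_{L^1}\le C(1+\mathcal J(c))$. Propositions 4.2 and 4.3 now provide a solution. ∎

### 5.2 Dimensions 8 and 24

Let $\Sigma_j=\{|x|^2=2j\}$ for integers $j\ge j_0:=\ell^2/2$. These spheres contain $\Lambda\setminus\{0\}$. We use two published facts.

**(F1)** There is a radial Schwartz function $f$, admissible for $\ell$, with $f(0)=\hat f(0)=1$. All zeros of $\hat f$, and all zeros of $f$ in $\{|x|\ge\ell\}$, lie on the spheres $\Sigma_j$. See [Via17, Thm. 3] and [CKMRV17, Sec. 4].

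**(F2)** For each $j\ge j_0$ there is a radial Schwartz function $F_j$ with $F_j=\delta_{ij}$ and $\hat F_j=0$ on $\Sigma_i$ for all $i\ge j_0$. See [CKMRV22, Thm. 1.9].

*Proof of Theorem 3.5.* The measure $\nu_\rho=\delta_0+\rho g_\rho\,dx$ is non-negative, and
$$\hat\nu_\rho=\rho(1+m)\delta_0+S\,dk\ge\rho\,\delta_0 .$$
With $\eta$ as above, $\eta*\nu_\rho$ is positive definite. Since $g_\rho$ vanishes on the support of $\eta$, we get $\eta*\nu_\rho\le(\eta*\nu_\rho)(0)=\eta(0)$. So the masses that $\nu_\rho$ gives to unit balls are bounded, uniformly in $\rho$ and in the center.

Every sequence $\rho\uparrow1$ thus has a subsequence along which $\nu_\rho$ converges, vaguely and in $\mathcal S'$, to a radial measure $\delta_0+\mu$. Here $\mu\ge0$ is supported in $\{|x|\ge\ell\}$. The Fourier transform of the limit is $\delta_0+\mu'$, with a tempered measure $\mu'\ge0$. Hence, for radial Schwartz functions $F$,
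$$F(0)+\int F\,d\mu=\hat F(0)+\int\hat F\,d\mu' .$$

For the function in (F1), this gives $0\ge\int f\,d\mu=\int\hat f\,d\mu'\ge0$. So $\mu$ and $\mu'$ are carried by the spheres $\Sigma_j$. For the functions in (F2), it then gives $\mu(\Sigma_j)=\hat F_j(0)-F_j(0)$. By Poisson summation over the self-dual lattice $\Lambda$, this number equals $\#(\Lambda\cap\Sigma_j)$. The limit is therefore the asserted one for every subsequence. ∎

### 5.3 The value at infinity

*Proof of Proposition 3.3.* (1) Let $Y$ be the space of radial functions in $L^1\cap L^\infty$, a Banach algebra under convolution. Put $c[\gamma]=E(\gamma-V)-1-\gamma$. This map is pointwise 1-Lipschitz in $\gamma$, and $c[0]\in Y$. For small $\rho$, the map
$$\gamma\mapsto\rho\,c[\gamma]*(c[\gamma]+\gamma)$$
is therefore a contraction of the closed unit ball of $Y$. Its fixed point gives the decaying solution $c=c[\gamma]$, $h=c+\gamma$.

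(2) For $\phi=0$, the closure gives $c=-V$ wherever $g>0$, so $gc\le0$. Take $f=c$ in (5.1). Since $\rho\hat c\,(S-1)=(S-1)^2/S\ge0$, we obtain $\hat c(0)\le0$. Now (2.3) forces $m=0$.

(3) We prescribe the solution and compute the potential. Fix $m>0$ and $s>d$. Let $\zeta$ be smooth, radial and positive away from the origin, with $\zeta=\exp(-|x|^{-s})$ for $|x|\le1$ and $\zeta=1$ for $|x|\ge2$. With the smooth function $v>0$ from Section 2, set
$$g=(1+m+v)\,\zeta .$$
Then $h=m+v+\xi$ with $\xi\in C_c^\infty$. Choose $\rho$ so small that $\rho|\hat\xi|\le\frac12$. Put $S=1+\rho\hat v+\rho\hat\xi$, and define $c$ by
$$\rho\hat c=1-\frac1S=\frac{\rho\,\big(e^{-\pi|k|^2}+|k|^2\hat\xi\big)}{\rho e^{-\pi|k|^2}+|k|^2(1+\rho\hat\xi)} .$$
This is a Schwartz function with $\rho\hat c(0)=1$, so (2.3) holds.

Finally, define $\beta u=-c-\phi'(g)$, so that (2.2) holds. This function is bounded on $\{|x|\ge r\}$ for each $r>0$. It equals $|x|^{-s}+O(1)$ near the origin and $-c$ for $|x|\ge2$. Thus $u$ is a soft potential satisfying (H2), and $(h,c)$ is a solution with $m>0$. By Theorem 3.1, there is no other solution. ∎

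## 6 Proofs from Section 2

*Proof of Lemma 2.1.* For $k\ne0$ we have $0<\Omega\le\omega$ and
$$\Omega=\omega-\frac{\omega zz^{\mathsf T}\omega}{|k|^2e^{\pi|k|^2}+z^{\mathsf T}\omega z}.$$
This gives the decay estimate.

If $\omega(0)z=0$, then $\omega(k)z=O(|k|^2)$, because $\omega$ is even and $C^2$. The fraction then tends to zero as $k\to0$, so $\Omega(0)=\omega(0)$ and (H1) applies.

Otherwise $z^{\mathsf T}\omega(0)z>0$, and the formula is continuous at $k=0$. Write $e=\omega(0)y$. Neutrality gives $z^{\mathsf T}\omega(0)y=z^{\mathsf T}e=0$, and hence $\Omega(0)y=e$. ∎

*Proof of Lemma 2.2.* The function $(1+|x|^2)^{1-t/2}$ is a positive mixture of Gaussians. Hence $-\Delta(1+|x|^2)^{1-t/2}$ has a non-negative Fourier transform. This function is continuous and behaves like $-(t-2)(t-d)|x|^{-t}$ at infinity. A dilation and multiplication by a positive constant give $p_0$.

The functions $V_{ij}$ are bounded below and decay like $|x|^{-s}$, so $V_{ij}\ge-C|x|^{-t}$ everywhere. Put $p=C\varepsilon^{-t}p_0(\cdot/\varepsilon)$. For $|x|\ge\varepsilon$ we have $p\le-C|x|^{-t}\le V_{ij}$. For $|x|<\varepsilon$ with $\varepsilon$ small, we have $p\le C\varepsilon^{-t}p_0(0)$ and $V_{ij}\ge a'\varepsilon^{-s}$ for a fixed $a'>0$. Since $s>t$, it suffices to take $\varepsilon$ small enough. ∎

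*Proof of Lemma 2.4.* For a radial $f\in L^1$ and $|k|=\tau$, we have $\hat f(k)=\int f(x)\,\sigma(\tau|x|)\,dx$. Here $\sigma$ is the radial profile of the Fourier transform of the normalized measure on the unit sphere. It is smooth, and $\sigma'(r)=O(r^{-(d-1)/2})$. Since $d\ge3$, the function $r\sigma'(r)$ is bounded, and so
$$|\partial_\tau\hat f|\le C\tau^{-1}\int|f|\,dx.$$

Hence the largest eigenvalue $\lambda(\tau)$ of $A_b$ is locally Lipschitz on $(0,\infty)$. It tends to zero at infinity. If the assertion failed, we would have $\lambda(\tau_0)=1$ for some $\tau_0>0$. For a.e. $\tau$ near $\tau_0$, this would give
$$|(I-A_b)^{-1}|\ge\frac1{|1-\lambda(\tau)|}\ge\frac1{C|\tau-\tau_0|},$$
which contradicts local integrability. ∎
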